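\documentclass[aps,prd,10pt,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\G}{\mathcal G}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fopt}{F_{\rm e}^{\rm opt}}
\newcommand{\rec}{\mathrm{rec}}

\begin{document}

\title{Sharp Thresholds and a KPZ Critical Window for Ordered Hayden--Preskill Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

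\begin{abstract}
Consider a Hayden--Preskill decoder that receives $\ell$ of $n$ scrambled qubits in the correct order but without their positions. Alencar, Moreira, and Silva showed that a diary of fixed size $k$ then requires $\Theta(n^{2/3})$ qubits. We determine the leading constant and the dependence on the diary size. For $k\to\infty$ with $k=o(n)$, the optimal fidelity jumps from zero to one at $\ell=(\frac83\ln2\;kn^2)^{1/3}$. The converse holds for every scrambling unitary, and recovery holds for every unitary $2$-design. For fixed $k$ and $9\ell^3/n^2\to t$, the rescaled Choi spectrum converges to the law of the continuum directed polymer partition function, whose logarithm solves the Kardar--Parisi--Zhang (KPZ) equation. This gives the limiting fidelity throughout the critical window, in terms of $4^k$ independent copies of the partition function for Clifford scrambling and $4^k$ free copies for Haar scrambling. For growing diaries we also find the sharp threshold with $B$ block labels, including a new phase $B\ll k$ in which the labels have no leading-order value. The same proof shows that the binary deletion channel with uniform input and retention probability $q\to0$ has information rate $(1+o(1))q^3/12$ nats, which answers a question of Sun.
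\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A scrambling unitary acts as a good quantum encoder. Hayden and Preskill used this fact to argue that an old black hole returns a $k$-qubit diary after emitting only slightly more than $k$ qubits \cite{HP}. Their argument is now understood as an instance of one-shot decoupling \cite{Dupuis}, and explicit decoders are available for Haar and Clifford dynamics \cite{YK,Yoshida}. In all of these treatments the receiver is told which qubits it holds.

Alencar, Moreira, and Silva removed that assumption \cite{AMS}. In their ordered deletion model, the receiver obtains a uniformly random subsequence of $\ell$ qubits from the $n$-qubit scrambled register. For fixed $k$ they proved that the optimal fidelity tends to $4^{-k}$ when $\ell\ll n^{2/3}$, and to one under Haar scrambling when $\ell\gg n^{2/3}$. Their result does not determine the fidelity at $\ell\asymp n^{2/3}$, the constant in the recovery length, or the cost of a diary that grows with $n$.

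We settle these three questions. For every growing sublinear diary the transition is sharp:
\begin{equation}
\ell_{\rec}=(1+o(1))\Big(\frac{8\ln2}{3}\,kn^2\Big)^{1/3},
\qquad k\to\infty,\quad k=o(n).
\label{eq:intro}
\end{equation}
Doubling the output therefore allows a diary eight times as large. For fixed $k$, the fidelity converges to a continuous, strictly increasing function of
\begin{equation}
t=9\ell^3/n^2,
\end{equation}
and $\ell_{\rec}/n^{2/3}$ has a limit obtained by inverting that function.

Both results come from one limit theorem. The Choi state is an average over monotone paths that match output ranks to input positions. It can be read as the partition function of a directed polymer whose weights are noncommuting Bell projectors. At $\ell\asymp n^{2/3}$ these weights average to a commuting white noise, and the Choi spectrum converges to the law of the continuum polymer partition function $Z_t$. The mutual information of the Choi state converges to $\E Z_t\ln Z_t$, which grows as $t/12$. Setting $t/12$ equal to the $2k\ln2$ nats needed for the diary gives \eqref{eq:intro}. To justify this when $t$ grows with $n$, we prove that revealing one synchronization point adds only $O(\ln t)$ nats, with no dependence on the microscopic scale.

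Block labels fit into the same description. Reference~\cite{AMS} found two scaling regimes for fixed $k$ when the receiver learns which of $B$ consecutive blocks each qubit came from. For growing $k$ there are three, separated by $B\asymp k$ and $B\asymp\sqrt{kn}$. We obtain the constants in all three, together with both crossovers.

The closest classical results concern the deletion channel with uniform input and small retention probability $q$. Jeong and Pernice described it as a polymer in a rank-one environment and proved that its information rate is positive \cite{JP}. Sun proved that the rate is $\Theta(q^3)$, with a constant between $5\times10^{-7}$ and $1/4$, and asked whether a limiting constant exists \cite{Sun}. We show that it exists and equals $1/12$.

Section~\ref{sec:model} fixes the definitions, Sec.~\ref{sec:results} states the recovery theorems, and Sec.~\ref{sec:architecture} outlines the proofs. Section~\ref{sec:classical} treats the classical channel and Sec.~\ref{sec:interpretation} discusses earlier work. Full proofs are in the appendices.

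\section{Protocol, channels, and limiting objects}
\label{sec:model}

We write $\tr$ for the normalized trace and $\norm A_p=(\tr|A|^p)^{1/p}$. Entropies are in nats. The letter $c$ denotes a positive constant that may change from line to line.

\subsection{Old-black-hole setup}

The register $C=MH$ consists of a $k$-qubit diary $M$ and $n-k$ further qubits $H$. The initial state $\Phi_{MR}\otimes\Phi_{HE}$ is maximally entangled between $C$ and $C'=RE$, where $R$ is a reference and $E$ is the early radiation. A known unitary $U$ is applied to $C$, followed by a channel with output $D$. The figure of merit is
\begin{equation}
\Fopt(U)=\max_{\mathcal R:DE\to\widehat M}
\Tr\big[\Phi_{R\widehat M}\,(\id_R\otimes\mathcal R)(\rho^U_{RDE})\big].
\end{equation}
Throughout, $N=4^k$.

\subsection{Ordered deletion and block labels}

The ordered deletion channel of Ref.~\cite{AMS} draws a uniform subset $S=(S_1<\dots<S_\ell)$ of $[n]$, moves qubit $S_a$ to output slot $a$, and discards $S$ and the other qubits. Its fidelity is denoted by $\Fopt(U;\ell)$. If $\tau_{C'D}$ is its normalized Choi state, we call $L_{n,\ell}=2^{n+\ell}\tau$ the likelihood operator. Explicitly,
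\begin{equation}
L_{n,\ell}=\E_S\prod_{a=1}^{\ell}(I+h_{a,S_a}),
\qquad
h_{a,i}=\sum_{\mu=1}^{g}\sigma^\mu_{D_a}\otimes(\sigma^\mu_{C'_i})^T,
\label{eq:L}
\end{equation}
where $(\sigma^1,\sigma^2,\sigma^3)=(\sigma^z,\sigma^x,\sigma^y)$ and $g=3$. For $g=1$, the same formula gives the likelihood ratio of a uniform binary word and a random subsequence of it. In both cases $0\le L_{n,\ell}\le4^\ell$ and $\tr L_{n,\ell}=1$. Statements about fidelity always refer to $g=3$.

In the block-resolved channel, $n=Bm$ and the decoder also learns the number $K_b$ of survivors in each of $B$ consecutive blocks of length $m$. Given these counts, the likelihood operator is $\bigotimes_bL_{m,K_b}$. The fidelity $\Fopt(U;\ell,B)$ is the average of the optimal fidelities of the branches. It is nondecreasing in $\ell$, because the decoder can discard a random survivor and update the counts. The case $B=1$ is ordered deletion.

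\subsection{Recovery length}

For an ensemble of unitaries and $\varepsilon,\delta\in(0,1)$, let
\begin{equation}
\ell_{\rec}=\min\big\{\ell:\ \Prob_U[\Fopt(U;\ell,B)\ge1-\varepsilon]\ge1-\delta\big\}.
\end{equation}
We take $B=1$ unless blocks are mentioned. Our ensembles are exact unitary $2$-designs, such as the Haar measure and the uniform measure on the Clifford group.

\subsection{The continuum polymer}

Let $W$ be white noise on $(0,1)\times\mathbb R$. Let $\rho_r(\bm u,\bm x)$ be the joint density of a standard Brownian bridge at times $u_1<\dots<u_r$. Define
\begin{equation}
Z_t=1+\sum_{r\ge1}t^{r/4}\int_{u_1<\dots<u_r}\rho_r(\bm u,\bm x)\prod_{j=1}^rW(du_j\,dx_j),
\qquad
\psi(t)=\E Z_t\ln Z_t .
\label{eq:Z}
\end{equation}
The series is orthogonal and converges in $L^2$, so $t\mapsto Z_t$ is $L^2$-continuous. By Brownian scaling, $Z_t$ has the law of $\sqrt{2\pi t}\,\mathcal Z(t,0)$, where $\mathcal Z$ solves the stochastic heat equation $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\dot W\mathcal Z$ with delta initial data \cite{AKQ}. This variable is positive, and its law is given by an explicit Fredholm determinant formula \cite{ACQ}.

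Das and Tsai \cite[Theorem~1.1(a)]{DT} proved that $t^{-1}\ln\E(\mathcal Z(2t,0)e^{t/12})^p\to p^3/12$ for every real $p>0$. In our normalization this reads
\begin{equation}
\lim_{t\to\infty}\frac1t\ln\E Z_t^p=\frac{p^3-p}{24}.
\label{eq:DT}
\end{equation}
Lemma~\ref{lem:psi} derives the asymptotics
\begin{equation}
\psi(t)\sim\frac{\sqrt{\pi t}}4\quad(t\to0),
\qquad
\psi(t)\sim\frac t{12}\quad(t\to\infty).
\label{eq:psi}
\end{equation}

For self-adjoint square-integrable elements $x_1,\dots,x_N$ of a von Neumann algebra with tracial state $\tr$, define the guessing value
\begin{equation}
\G(x_1,\dots,x_N)=\frac1N\max\Big\{\sum_j\tr(M_jx_j):\ M_j\ge0,\ \sum_jM_j=I\Big\}.
\label{eq:G}
\end{equation}
Enlarging the algebra does not change $\G$, since the trace-preserving conditional expectation maps measurements to measurements. Set
\begin{align}
f_k^{\rm Cl}(t)&=\frac1N\,\E\max_{j\le N}Z_t^{(j)}
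=\frac1N\int_0^\infty\big[1-\Prob(Z_t\le z)^N\big]\,dz,
\label{eq:fCl}\\
f_k^{\rm Haar}(t)&=\G\big(z_t^{(1)},\dots,z_t^{(N)}\big).
\label{eq:fH}
\end{align}
Here the $Z_t^{(j)}$ are independent copies of $Z_t$. The $z_t^{(j)}$ are freely independent copies, realized in the free product of $N$ copies of the algebra of the white noise.

\section{Main results}
\label{sec:results}

\subsection{Growing diaries without labels}

\begin{theorem}[Sharp recovery threshold]
\label{thm:sharp}
Let $k\to\infty$ with $k=o(n)$, put $\ell_*=(\frac83\ln2\;kn^2)^{1/3}$, and fix $\eta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell\le(1-\eta)\ell_*$, then $\sup_U\Fopt(U;\ell)\to0$.
\item If $\ell\ge(1+\eta)\ell_*$, then $\Fopt(U;\ell)\to1$ in probability for every unitary $2$-design.
\end{enumerate}
In particular, $\ell_{\rec}\sim\ell_*$ for all fixed $\varepsilon,\delta\in(0,1)$.
\end{theorem}

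\subsection{The critical window for a fixed diary}

\begin{theorem}[Limiting fidelity profile]
\label{thm:window}
Fix $k\ge1$ and let $9\ell^3/n^2\to t\in(0,\infty)$ as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item The eigenvalue distribution of $L_{n,\ell}$ converges to the law of $Z_t$ in the quadratic Wasserstein distance.
\item In probability, $\Fopt(U;\ell)\to f_k^{\rm Cl}(t)$ for a uniform Clifford unitary, and $\Fopt(U;\ell)\to f_k^{\rm Haar}(t)$ for a Haar unitary.
\item Each profile is a continuous, strictly increasing bijection from $(0,\infty)$ onto $(4^{-k},1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Exact recovery length]
\label{cor:length}
Let $U$ be Haar or uniform Clifford, with profile $f_k$. For fixed $k$, $\delta$, and $\varepsilon<1-4^{-k}$,
\begin{equation}
\frac{\ell_{\rec}}{n^{2/3}}\longrightarrow\Big(\frac{f_k^{-1}(1-\varepsilon)}9\Big)^{1/3}.
\label{eq:length}
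\end{equation}
For fixed $\delta$ and $\varepsilon<3/4$, one has $\ell_{\rec}\asymp k^{1/3}n^{2/3}$ uniformly over $1\le k\le n$.
\end{corollary}

\subsection{Block-resolved side information}

Define
\begin{equation}
\nu_r=\frac{r\,4^r}{2\binom{2r}r},
\qquad
w(\lambda)=\sum_{r\ge0}e^{-\lambda}\frac{\lambda^r}{r!}\,\nu_r,
\qquad
\chi(\lambda)=\frac{2w(\lambda)}{\sqrt\pi\,\lambda^{3/2}}.
\end{equation}
Since $\nu_0=0$, $\nu_1=1$, and $\nu_r\sim\frac{\sqrt\pi}2r^{3/2}$, we have $w(\lambda)\sim\lambda$ as $\lambda\to0$ and $\chi(\lambda)\to1$ as $\lambda\to\infty$. The information available to the decoder is, to leading order,
\begin{equation}
\mathcal I(n,\ell,B)=B\,\psi\Big(\frac{9\ell^3}{Bn^2}\Big)\,\chi\Big(\frac\ell B\Big).
\label{eq:I}
\end{equation}

\begin{theorem}[Sharp block-resolved threshold]
\label{thm:block}
Let $k\to\infty$, $n/B\to\infty$, and $\ell=o(n)$. Suppose that $\mathcal I(n,\ell,B)/(2k\ln2)\to\kappa\in(0,\infty)$.
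\begin{enumerate}[label=(\roman*)]
\item If $\kappa<1$, then $\sup_U\Fopt(U;\ell,B)\to0$.
\item If $\kappa>1$, then $\Fopt(U;\ell,B)\to1$ in probability for every unitary $2$-design.
\end{enumerate}
\end{theorem}

\begin{corollary}[Three-phase diagram]
\label{cor:phase}
Let $k\to\infty$ with $k=o(n)$, and fix $\varepsilon,\delta\in(0,1)$. Then
\begin{equation}
\ell_{\rec}\sim
\begin{cases}
\big(\frac{8\ln2}3\,kn^2\big)^{1/3},&B\ll k,\\[1mm]
\big(\frac{8\ln2}{3\sqrt\pi}\,kn\big)^{2/3}B^{-1/3},&k\ll B\ll\sqrt{kn},\\[1mm]
\frac{4\ln2}3\,kn/B,&\sqrt{kn}\ll B\ll n.
\end{cases}
\label{eq:phase}
\end{equation}
\end{corollary}

Theorem~\ref{thm:block} also covers the crossovers. The threshold equation is $B\psi(9\ell^3/Bn^2)=2k\ln2$ when $B\asymp k$, and $3B^2w(\ell/B)/(2n)=2k\ln2$ when $B\asymp\sqrt{kn}$.

\section{Proof architecture}
\label{sec:architecture}

\subsection{Recovery as state discrimination}

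By dense coding, $\Fopt$ equals the probability of identifying which of the $N$ Pauli operators was applied to the reference. The candidate states are unitary conjugates of the Choi state. Let $\xi$ be the outcome of measuring $\ln L$ in the Choi state. Discrimination fails if $\xi$ is typically well below $\ln N$, and it succeeds for a $2$-design if $\xi$ is typically well above $\ln N$. A sharp threshold thus follows from a law of large numbers for $\xi$.

\subsection{From Bell projectors to white noise}

Expanding the product in \eqref{eq:L} gives an orthogonal series whose kernels converge to the bridge densities in \eqref{eq:Z}. The operators $h_{a,i}$ are dependent and do not commute when they share a qubit. However, a connected cluster of $e$ such operators contributes only $O(\ell^{(2-e)/4})$ to a moment of their local averages. Only pairs survive, and Wick's formula for a commuting white noise results.

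A Clifford scrambler multiplies the terms of $h_{a,i}$ by random signs, which makes the noises of the $N$ candidates independent. A Haar scrambler makes the candidates freely independent. This gives the two profiles.

\subsection{Large polymer times}

When $t\to\infty$, we cut the input into pieces of fixed polymer time $T$. Revealing the survivor counts of the pieces can only increase $\tr L^p$ for $p>1$. With \eqref{eq:DT}, this bounds the upper tail of $\xi$ at $t/12$.

For a matching lower bound on the mean, we must control what the counts reveal. Their entropy is of order $\ln(n/\ell)$ per cut, which is too large. Strong subadditivity shows that almost all of this entropy remains even for an observer who holds both input and output. The information gained per cut is at most $\frac12\ln T+O(1)$, negligible compared with $\psi(T)\sim T/12$. The two bounds force $\xi/t\to1/12$.

\section{Classical deletion with uniform input}
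\label{sec:classical}

Suppose that each of $m$ inputs survives independently with probability $q$. With $K\sim\Bin(m,q)$, define
\begin{equation}
\mathsf I(m)=\E\tr\big(L_{m,K}\ln L_{m,K}\big),
\qquad
R_g(q)=\lim_{m\to\infty}\frac{\mathsf I(m)}m .
\label{eq:rate}
\end{equation}
For $g=3$ this is the mutual information rate of the Choi state. For $g=1$ it is the information rate of the binary deletion channel with independent uniform input bits.

\begin{theorem}[Exact cubic constants]
\label{thm:rate}
For $g\in\{1,3\}$, the limit in \eqref{eq:rate} exists, and
\begin{equation}
R_g(q)=\Big(\frac{g^2}{12}+o(1)\Big)q^3\qquad(q\to0).
\end{equation}
\end{theorem}

The previous bounds were $q^3/(2\times10^6)\le R_1(q)\le q^3/4+O(q^4)$ \cite{JP,Sun}. Theorem~\ref{thm:rate} answers the first open problem of Ref.~\cite{Sun}, which asks whether $R_1(q)/q^3$ converges and whether the limit is below $1/4$.

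\section{Interpretation and relation to prior work}
\label{sec:interpretation}

\subsection{Why the diary size enters as a cube root}

Reference~\cite{AMS} identifies the alignment strength $\ell^{3/2}/n$ as the control parameter. By \eqref{eq:psi}, the information is proportional to this strength only while it is small. When it is large, the information is proportional to its square. Intuitively, the decoder then locates the survivors approximately from the data, about once per unit of polymer time. At threshold there are of order $k$ such units, which explains why $B\ll k$ labels add nothing at leading order.

The constants require more than the two tools of Ref.~\cite{AMS}. The computational-basis measurement used there for achievability loses a factor of nine in information, by Theorem~\ref{thm:rate}. The purity used for the converse corresponds to $p=2$ in \eqref{eq:DT}, which overestimates the information by a factor of three. We do use their pointwise bound on the joint law of order statistics, Eq.~\eqref{eq:pmax} below, and sum it more precisely.

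\subsection{Connections with coding and random matrices}

The reduction to state discrimination combines standard ideas from entanglement-assisted coding \cite{BSST}, the operational meaning of min-entropy \cite{KRS}, and information-spectrum bounds \cite{HN}. The Haar profile rests on Voiculescu's asymptotic freeness \cite{Voiculescu}. One extra step is needed because the scrambler acts on only one tensor factor of the Choi state.

\subsection{Connections with polymers and deletion channels}

Convergence of polymer chaos expansions to $Z_t$ is due to Alberts, Khanin, and Quastel \cite{AKQ}, with a general framework by Caravenna, Sun, and Zygouras \cite{CSZ}. The high-temperature free energy was studied by Lacoin \cite{Lacoin} and matched to the continuum value by Nakashima \cite{Nakashima}. These works treat independent scalar disorder. Here the disorder is dependent and operator-valued, and the relevant law is size-biased. The polymer description of the classical subsequence count appears in Ref.~\cite{JP}. Normal and log-normal limits for such counts in other regimes were obtained in Ref.~\cite{JS}.

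Revealing block boundaries is a standard way to bound deletion-channel rates \cite{FD,KM}. Sun avoids the resulting logarithmic loss by rounding the boundaries to a coarse grid \cite{Sun}. Lemma~\ref{lem:marker} instead bounds the value of an exact boundary. This lets us use the exact limit of each piece and retain the constant.

\section{Conclusion}

The Choi spectrum of ordered deletion has a KPZ scaling limit, and this limit fixes the recovery length to leading order for every sublinear diary. A fixed diary has a continuous fidelity profile. A growing diary has a sharp threshold at $(\frac83\ln2\;kn^2)^{1/3}$, which block labels lower only when their number is at least of order $k$.

We have not determined the constant when $k$ is proportional to $n$. The Haar profile is given by a variational formula, and we do not decide whether it differs from the Clifford profile. No claim is made about the efficiency of the decoders.

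\appendix

\section{Full proof of the critical-window theorem}
\label{app:window}

\subsection{One-shot bounds}

Let $\mathsf E(A)=2^{-n}I_{C'}\otimes\Tr_{C'}A$. This is the average of $QAQ$ over all Pauli strings $Q$ on $C'$. Each $L_{n,\ell}$, and each tensor product of such operators, satisfies $\mathsf E(L)=I$.

\begin{lemma}[Fidelity as a guessing probability]
\label{lem:oneshot}
Let $2^{-(n+\ell)}L$ be the Choi state of a channel from $n$ to $\ell$ qubits, with $\mathsf E(L)=I$. Put $V=U^T$, and let $Q_P=V^\dagger(P\otimes I_E)V$ for each of the $N$ Pauli strings $P$ on $R$. Then
\begin{equation}
\Fopt(U)=\G\big((Q_PLQ_P)_P\big).
\label{eq:guess}
\end{equation}
For every $z>0$,
\begin{align}
\Fopt(U)&\le\tr(L\one_{L>z})+z/N&&\text{for every }U,\label{eq:conv}\\
1-\E_U\Fopt(U)&\le2\tr(L\one_{L\le z})+4N/z&&\text{for every $2$-design}.\label{eq:ach}
\end{align}
\end{lemma}

\begin{proof}
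Moving $U$ across the maximally entangled input gives $\rho^U=V\tau V^\dagger$. By Choi's theorem, the operators $\Pi=(\id\otimes\mathcal R^\dagger)(\Phi)$ are exactly those with $\Pi\ge0$ and $\Tr_R\Pi=2^{-k}I$. The second condition is equivalent to $\sum_PP\Pi P=I$. Thus $(P\Pi P)_P$ is a measurement that identifies a uniform $P$ from $P\rho^UP$ with probability $\Tr(\rho^U\Pi)$. Conversely, a measurement $(M_P)$ gives the admissible operator $\Pi=N^{-1}\sum_PPM_PP$ with the same success probability. Conjugating by $V^\dagger$ proves \eqref{eq:guess}.

The inequality $L\le zI+L\one_{L>z}$, inserted in \eqref{eq:G}, gives \eqref{eq:conv}.

For \eqref{eq:ach}, let $T=\one_{L>z}$, so that $\tr T\le1/z$. Use the square-root measurement of the projectors $Q_PTQ_P$. The Hayashi--Nagaoka inequality \cite{HN} states that
\[
I-(A+A')^{-1/2}A(A+A')^{-1/2}\le2(I-A)+4A'
\]
for $0\le A\le I$ and $A'\ge0$. It gives
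\[
1-\Fopt\le2\tr[L(I-T)]+4\sum_{P\ne I}\tr(LQ_PTQ_P).
\]
The average of $Q_PTQ_P$ is the same for all $2$-designs. For the Clifford group, $Q_P$ is a uniform nonidentity string up to sign, so this average is $(4^n\mathsf E(T)-T)/(4^n-1)$. Finally, $\tr[L\,\mathsf E(T)]=\tr T$ and $(N-1)4^n/(4^n-1)\le N$.
\end{proof}

\subsection{Orthogonal expansion}

In this subsection and the next, $g\in\{1,3\}$ and $q=\ell/n$. For increasing $r$-tuples $\bm a$ in $[\ell]$ and $\bm i$ in $[n]$, put
\[
p(\bm a,\bm i)=\Prob(S_{a_j}=i_j\text{ for all }j),
\qquad
h_{\bm a,\bm i}=\prod_{j=1}^rh_{a_j,i_j}.
\]
Expanding \eqref{eq:L} gives
\[
L_{n,\ell}=I+\sum_{r\ge1}L^{(r)},
\qquad
L^{(r)}=\sum_{\bm a,\bm i}p(\bm a,\bm i)\,h_{\bm a,\bm i}.
\]
Each $h_{\bm a,\bm i}$ is a signed sum of $g^r$ distinct Pauli strings. Their common support determines $(\bm a,\bm i)$, because both tuples are increasing. Hence the $h_{\bm a,\bm i}$ are orthogonal, with squared norm $g^r$.

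Assign to $(a,i)$ the cell
\[
\Big(\frac{a-1}\ell,\frac a\ell\Big]\times\Big(\frac{q(i-1)-a}{\sqrt\ell},\frac{qi-a}{\sqrt\ell}\Big],
\]
whose area is $v=q\ell^{-3/2}$. Regard a function $f(\bm a,\bm i)$ of increasing tuples as a step function on products of cells, equal to zero elsewhere. Then
\[
\mathcal J_rf=(v/g)^{r/2}\sum_{\bm a,\bm i}f(\bm a,\bm i)\,h_{\bm a,\bm i}
\]
satisfies $\norm{\mathcal J_rf}_2=\norm f_{L^2}$, and
\begin{equation}
L^{(r)}=t_n^{r/4}\,\mathcal J_r\rho_r^{(n)},
\qquad
t_n=\frac{g^2\ell^3}{n^2},
\qquad
\rho_r^{(n)}=\Big(\frac{\sqrt\ell}q\Big)^rp.
\label{eq:Lr}
\end{equation}

\begin{lemma}[Kernel estimates]
\label{lem:kernel}
There is an absolute constant $c$ such that, for $1\le\ell\le n/2$ and $r\ge1$,
\begin{equation}
\norm{L^{(r)}}_2^2\le\frac{(c\,\ell^{3/2}/n)^r}{\Gamma((r+1)/2)}.
\label{eq:chaos}
\end{equation}
If $\ell\to\infty$ and $q\to0$, then $\rho_r^{(n)}\to\rho_r$ in $L^2$ for each fixed $r$.
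\end{lemma}

\begin{proof}
Set $a_0=i_0=0$, $a_{r+1}=\ell+1$, $i_{r+1}=n+1$, and $d_j=a_{j+1}-a_j$. With $b(y,d)=\Prob(\Bin(y,q)=d)$,
\begin{equation}
p(\bm a,\bm i)=\frac{q^r}{b(n,\ell)}\prod_{j=0}^rb(i_{j+1}-i_j-1,\,d_j-1).
\label{eq:pexact}
\end{equation}
The function $y\mapsto b(y,d-1)$ is largest at $\lfloor(d-1)/q\rfloor$. For $q\le1/2$, Stirling's formula gives $\sup_yb(y,d-1)\le cd^{-1/2}$ and $1/b(n,\ell)\le c\sqrt\ell$. As in Ref.~\cite{AMS}, it follows that
\begin{equation}
p(\bm a,\bm i)\le(cq)^r\sqrt\ell\,\prod_{j=0}^rd_j^{-1/2}.
\label{eq:pmax}
\end{equation}
The same bound holds for $\sum_{\bm i}p(\bm a,\bm i)^2$, since $\sum_{\bm i}p(\bm a,\bm i)=1$.

The number $d^{-1/2}$ is at most $c$ times the coefficient of $x^{d-1}$ in $(1-x)^{-1/2}$. Therefore
\[
\sum_{\bm a}\prod_{j=0}^rd_j^{-1/2}
\le c^{r+1}\,[x^{\ell-r}](1-x)^{-(r+1)/2}
\le\frac{c^{r+1}\ell^{(r-1)/2}}{\Gamma((r+1)/2)}.
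\]
Together with $\norm{L^{(r)}}_2^2=g^r\sum p^2$, this proves \eqref{eq:chaos}.

If $d\to\infty$, $q\to0$, and $qy-d=O(\sqrt d)$, the local limit theorem gives $b(y,d)\sim(2\pi d)^{-1/2}e^{-(qy-d)^2/2d}$. By \eqref{eq:pexact}, $\rho_r^{(n)}\to\rho_r$ pointwise when $0<u_1<\dots<u_r<1$. For fixed $\bm u$ and large $n$, both functions are probability densities in $\bm x$. Scheff\'e's lemma gives $\int|\rho_r^{(n)}-\rho_r|\,d\bm x\to0$.

Put $u_0=0$ and $u_{r+1}=1$. On the cells of $\bm a$ we have $\ell(u_{j+1}-u_j)\le2d_j$. By \eqref{eq:pmax}, both densities are at most $c^r\prod_j(u_{j+1}-u_j)^{-1/2}$. Hence
\[
\int|\rho_r^{(n)}-\rho_r|^2d\bm x
\le c^r\prod_{j=0}^r(u_{j+1}-u_j)^{-1/2}\int|\rho_r^{(n)}-\rho_r|\,d\bm x .
\]
The product is integrable in $\bm u$ and the last integral is at most two. Dominated convergence finishes the proof.
\end{proof}

\subsection{The white-noise limit}

For a compact rectangle $A\subset(0,1)\times\mathbb R$, let $A^{(n)}$ be the set of pairs $(a,i)$ whose cell lies in $A$. Define
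\[
W_n(A)=\sqrt{v/g}\sum_{(a,i)\in A^{(n)}}h_{a,i}.
\]
Call a fixed number of random Pauli strings $Q_1,\dots,Q_N$ on $C'$ \emph{pairwise uniform} if, for $j\ne j'$, the product $Q_jQ_{j'}$ is uniform over the nonidentity strings up to phase.

\begin{lemma}[Commuting Gaussian limit]
\label{lem:clt}
Let $\ell\to\infty$ and $q\to0$. The joint moments of the $W_n(A)$ under $\tr$ converge to those of the Gaussian variables $W(A)$. For pairwise uniform strings, the joint moments of the $Q_jW_n(A)Q_j$ converge in probability to those of $W^{(j)}(A)$, where the $W^{(j)}$ are independent white noises.
\end{lemma}

\begin{proof}
Put $h^j_{a,i}=Q_jh_{a,i}Q_j$. This operator differs from $h_{a,i}$ only in the signs of its $g$ terms. Expand a moment of fixed order, and view each factor $h^j_{a,i}$ as an edge between output vertex $a$ and input vertex $i$. The trace of each term is bounded. It vanishes if some vertex has degree one.

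Consider a connected component with $e$ edges, counted with multiplicity, in which all degrees are at least two. It has $\alpha\le e/2$ output vertices and $\iota\le e/2$ input vertices. Every edge satisfies $|qi-a|=O(\sqrt\ell)$. Choose the vertices along a spanning tree. There are at most $\ell$ choices for the first output vertex, $O(\sqrt\ell)$ for each further output vertex, and $O(\sqrt\ell/q)$ for each input vertex. With its normalization, the component contributes at most a constant times
\[
v^{e/2}\,\ell^{(\alpha+1)/2}\Big(\frac{\sqrt\ell}q\Big)^{\iota}\le\ell^{(2-e)/4}.
\]
Only graphs whose components are all double edges survive in the limit.

Distinct components act on disjoint qubits, so the trace factorizes over them, whatever the order of the factors. Dropping the requirement that the double edges be disjoint adds only graphs that the same count shows to be negligible. Up to an error $o(1)$ that is uniform in the $Q_j$, the moment is therefore given by Wick's formula with covariances
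\begin{equation}
\frac vg\sum_{(a,i)\in A^{(n)}\cap A'^{(n)}}\tr\big(h^j_{a,i}h^{j'}_{a,i}\big).
\label{eq:cov}
\end{equation}

For $j=j'$, this tends to the area of $A\cap A'$. For $j\ne j'$, we may replace $Q_jQ_{j'}$ by a fully uniform string, at a cost $4^{-n}$ in total variation. The traces in \eqref{eq:cov} then depend only on $i$ and are independent, bounded, and centered. Their weights have bounded sum and maximum $O(v\sqrt\ell)=o(1)$. The variance of \eqref{eq:cov} thus tends to zero.
\end{proof}

Polynomials in Gaussian variables need not be determined by their moments. We therefore pass to bounded approximations.

\begin{proposition}[Polymer limit]
\label{prop:limit}
Let $t_n\to t\in(0,\infty)$ and $\epsilon>0$. There are uniformly bounded Hermitian matrices $\widetilde L_n$ and a bounded function $\widetilde Z$ of $W$ such that
\[
\limsup_n\norm{L_{n,\ell}-\widetilde L_n}_2\le\epsilon,
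\qquad
\norm{Z_t-\widetilde Z}_2\le\epsilon,
\]
and the moments of $\widetilde L_n$ converge to those of $\widetilde Z$. For pairwise uniform strings, the joint moments of the $Q_j\widetilde L_nQ_j$ converge in probability to those of independent copies of $\widetilde Z$. Consequently, the spectral law of $L_{n,\ell}$ converges to the law of $Z_t$ in the quadratic Wasserstein distance, and
\begin{equation}
\tr f(L_{n,\ell})\longrightarrow\E f(Z_t)
\label{eq:flimit}
\end{equation}
for every continuous $f$ of at most quadratic growth.
\end{proposition}

\begin{proof}
By \eqref{eq:chaos}, we can truncate both expansions at a fixed order with arbitrarily small $L^2$ error, uniformly in large $n$. Approximate each remaining $\rho_r$ in $L^2$ by a real linear combination of indicators of sets $A_1\times\dots\times A_r$. Choose the $A_j$ to be compact rectangles whose time intervals are disjoint and increasing.

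In such a product, the ranks of consecutive rectangles are separated by a distance of order $\ell$, while $qi=a+O(\sqrt\ell)$. For large $n$, every tuple in $A_1^{(n)}\times\dots\times A_r^{(n)}$ is thus increasing in both $a$ and $i$. The map $\mathcal J_r$ sends the indicator of this set to $W_n(A_1)\cdots W_n(A_r)$, and these factors act on disjoint qubits. The corresponding Wiener integral is $W(A_1)\cdots W(A_r)$. By \eqref{eq:Lr} and Lemma~\ref{lem:kernel}, one fixed real polynomial $\mathcal P$ in finitely many rectangle variables satisfies
\[
\limsup_n\norm{L_{n,\ell}-\mathcal P(W_n)}_2\le\epsilon/2,
\qquad
\norm{Z_t-\mathcal P(W)}_2\le\epsilon/2 .
\]

By Lemma~\ref{lem:clt}, the spectral law of each $W_n(A)$ converges to a Gaussian law, with all moments. Hence $\norm{f(W_n(A))}_p\to\norm{f(W(A))}_p$ for all finite $p$ and all continuous $f$ of polynomial growth. Let $\phi$ be the truncation to a large fixed interval, and set
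\[
\widetilde L_n=\mathcal P(\phi(W_n)),
\qquad
\widetilde Z=\mathcal P(\phi(W)).
\]
The matrix $\widetilde L_n$ is Hermitian, since the factors in each monomial commute. H\"older's inequality shows that truncation adds at most $\epsilon/2$ to either error when the interval is large enough.

Polynomials are dense in every Gaussian $L^p$ space with $p<\infty$. Approximating $\phi$ by polynomials and applying H\"older's inequality again extends Lemma~\ref{lem:clt} to joint moments of the $\phi(W_n(A))$ and their conjugates. The approximation errors do not depend on the $Q_j$, by unitary invariance. This proves the moment statements.

By the Hoffman--Wielandt inequality, the quadratic Wasserstein distance between two spectral laws is at most the $\norm\cdot_2$ distance between the matrices. Letting $\epsilon\to0$ proves the last assertions.
\end{proof}

\subsection{Limiting fidelities}

It is immediate from \eqref{eq:G} that
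\begin{equation}
|\G(x)-\G(y)|\le\max_j\norm{x_j-y_j}_2 .
\label{eq:lip}
\end{equation}

\begin{lemma}[Continuity of the guessing value]
\label{lem:cont}
Fix $N$. Suppose that uniformly bounded Hermitian matrices $X^{(n)}_1,\dots,X^{(n)}_N$ converge in joint moments to bounded self-adjoint $x_1,\dots,x_N$. Then $\G(X^{(n)})\to\G(x)$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\omega$ and form the tracial ultraproduct of the matrix algebras. The sequences $X_j^{(n)}$ generate in it a copy of the algebra of the $x_j$, so their guessing value there is $\G(x)$. Any sequence of measurements defines a measurement in the ultraproduct. This gives $\lim_\omega\G(X^{(n)})\le\G(x)$.

Conversely, lift a measurement in the ultraproduct to positive contractions $A_j^{(n)}$. Their sum $\Sigma_n$ satisfies $\lim_\omega\norm{\Sigma_n-I}_2=0$. Multiply each $A_j^{(n)}$ on both sides by $\max(\Sigma_n,1)^{-1/2}$, and add the remaining deficit to the first outcome. The result is a sequence of measurements with the same image in the ultraproduct. Hence equality holds for every $\omega$.
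\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}(i) and (ii)]
Part (i) is Proposition~\ref{prop:limit} with $g=3$. For part (ii), by \eqref{eq:guess}, \eqref{eq:lip}, and Lemma~\ref{lem:cont}, it suffices to identify the limiting joint moments of the $Q_P\widetilde L_nQ_P$ for each $\epsilon$. Convergence in probability is enough, since every subsequence has a further subsequence along which all of the countably many moments converge almost surely.

\emph{Clifford scrambling.} The $Q_P$ are pairwise uniform. Proposition~\ref{prop:limit} gives independent copies of $\widetilde Z$. For commuting variables the best measurement selects the largest one, which yields \eqref{eq:fCl}.

\emph{Haar scrambling.} Let $A=f(\widetilde L_n)-\tr f(\widetilde L_n)$ for a real polynomial $f$. For a uniform Pauli string $Q$, Proposition~\ref{prop:limit} applied to the pair $(I,Q)$ and bounded convergence give
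\begin{equation}
\norm{\mathsf E(A)}_2^2=\E_Q\tr(AQAQ)\longrightarrow0.
\label{eq:scalar}
\end{equation}

Freeness means that alternating products of centered elements have zero trace. If the first and last factors belong to the same candidate, we merge them by cyclicity, recenter, and induct on the length. It thus suffices to prove that
\begin{equation}
\tr\big(A_1V^\dagger b_1V\cdots A_pV^\dagger b_pV\big)\longrightarrow0
\label{eq:word}
\end{equation}
in probability. Here each $A_j$ is as above, and each $b_j=P_jP_{j+1}\otimes I_E$ is a traceless unitary on $C'$. By \eqref{eq:scalar}, we may replace $A_j$ by $A_j-\mathsf E(A_j)$.

Expand the trace in a basis of $D$. This gives at most $2^{p\ell}$ terms of the form $\tr_{C'}(a_1V^\dagger b_1V\cdots a_pV^\dagger b_pV)$, with bounded traceless $a_j$. Put $d=2^n$. The Weingarten formula \cite{CS} writes the mean squared modulus of such a term as $d^{-2}$ times a sum over pairs of permutations of $2p$ letters. Each summand is a coefficient $O(d^{-2p})$ times traces of the $a$'s along the cycles of one permutation and of the $b$'s along the cycles of the other.

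A fixed point of either permutation gives zero. Each contributing permutation therefore has at most $p$ cycles, and the mean squared modulus is $O(d^{-2})$. The left side of \eqref{eq:word}, after the replacement, has root mean square $O(2^{p\ell-n})\to0$. The limit consists of free copies of $\widetilde Z$, which yields \eqref{eq:fH}.
\end{proof}

\subsection{Shape of the profiles}

\begin{proof}[Proof of Theorem~\ref{thm:window}(iii)]
Continuity and the limit $1/N$ at $t=0$ follow from \eqref{eq:lip}. Equations \eqref{eq:ach} and \eqref{eq:flimit} give
\[
1-f_k(t)\le2\sqrt z\,\E Z_t^{1/2}+4N/z
\]
for every $z>0$. By \eqref{eq:DT}, $\E Z_t^{1/2}\to0$, so $f_k(t)\to1$ as $t\to\infty$. The profiles are nondecreasing because the fidelity is. It remains to exclude $f_k(t')=f_k(t)$ for $0<t'<t$.

Put $\theta=(t'/t)^{1/4}$. Build $Z=Z_t$ from the noise $\theta W+\sqrt{1-\theta^2}\,W'$, with $W'$ independent of $W$. By \eqref{eq:Z}, $Z'=\E(Z\mid W)$ equals $Z_{t'}$. Consider any event of the form ``given $W$, a specified property of the combined noise holds almost surely''. A Cameron--Martin shift of $W$ can be absorbed into a shift of $W'$, which preserves null sets. Such an event is therefore shift invariant, and it has probability zero or one by the Gaussian zero--one law \cite[Sec.~2.5]{Bogachev}. The same reasoning applies to the event that $Z$ is conditionally constant. Since $Y=Z-Z'$ is nonzero, we obtain
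\begin{equation}
\E(Y^2\mid W)>0\quad\text{almost surely}.
\label{eq:posvar}
\end{equation}

\emph{Clifford profile.} Take $N$ independent copies of this construction. Equality of the profiles would mean that an index maximizing $Z'_j$ almost surely maximizes $Z_j$. For some $j$, the event that $Z_j$ is maximal with conditional probability one would have positive probability. By the zero--one law, $Z_j$ would be maximal almost surely. This is impossible for independent nonconstant variables with a common law.

\emph{Haar profile.} Let $\mathcal A_j\subset\mathcal B_j$ be copies of $L^\infty(W)\subset L^\infty(W,W')$, and work in the free product of the $\mathcal B_j$. Choose an optimal measurement $(M_j)$ for $(Z'_j)$ in the free product of the $\mathcal A_j$. It has the same value on $(Z_j)$. If the profiles are equal, it is optimal for both families. Stationarity under $M_j\mapsto e^{iH}M_je^{-iH}$ then gives
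\[
\sum_j[M_j,Z_j]=\sum_j[M_j,Z'_j]=0 .
\]
Let $M_j^\circ$ be $M_j$ minus its conditional expectation onto $\mathcal A_j$. Since $\mathcal B_j$ is commutative, subtraction yields
\[
\sum_j\big(Y_jM_j^\circ-M_j^\circ Y_j\big)=0 .
\]

Decompose the $L^2$ space of the free product into reduced words. The vector $Y_jM_j^\circ$ lies in the closed span of words of length at least two whose first letter is in $L^2(\mathcal B_j)\ominus L^2(\mathcal A_j)$ and whose other letters come from the algebras $\mathcal A_i$. For $M_j^\circ Y_j$, the exceptional letter is last. The $2N$ terms are thus mutually orthogonal, and each vanishes. Now
\[
0=\norm{Y_jM_j^\circ}_2^2=\tr\big[\E(Y_j^2\mid W_j)\,(M_j^\circ)^2\big],
\]
so \eqref{eq:posvar} gives $M_j\in\mathcal A_j$. The centered parts of the $M_j$ are then orthogonal and sum to zero. Hence all $M_j$ are scalars, and $f_k^{\rm Haar}(t')=1/N$. But measuring the sign of $Z'_1-Z'_2$ achieves $[1+\tr(Z'_1-Z'_2)_+]/N>1/N$, a contradiction.
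\end{proof}

\section{Full proof of the sharp thresholds}
\label{app:sharp}

\subsection{Independent deletion and the function $\psi$}

Consider one block of $m$ inputs, each retained independently with probability $q$. Put
\[
K\sim\Bin(m,q),\qquad\lambda=mq,\qquad t=g^2q^3m .
\]
Given $K$, let $\xi$ be the outcome of measuring $\ln L_{m,K}$ in the state $2^{-(m+K)}L_{m,K}$. Then $\E\xi=\mathsf I(m)$ and
\[
\mathsf M_p(m):=\E\tr L_{m,K}^p=\E e^{(p-1)\xi}.
\]

Split an input of length $m+m'$ into two parts. The operator $L_{m+m',K}$ is the average of $L_{m,X}\otimes L_{m',K-X}$ over the number $X$ of survivors in the first part. The counts $X$ and $K-X$ are independent binomial variables. Convexity of the trace functions gives
\begin{equation}
\mathsf I(m+m')\le\mathsf I(m)+\mathsf I(m'),
\qquad
\mathsf M_p(m+m')\le\mathsf M_p(m)\,\mathsf M_p(m')\quad(p\ge1).
\label{eq:subadd}
\end{equation}
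By Fekete's lemma, $R_g(q)$ exists and equals $\inf_m\mathsf I(m)/m$.

We will use the elementary inequalities
\begin{equation}
0\le x\ln x-x+1\le(x-1)^2,
\qquad
x\ln^2x\le(x-1)^2\qquad(x\ge0).
\label{eq:elem}
\end{equation}
The ratio $(x\ln x-x+1)/(x-1)^2$ tends to $1/2$ at $x=1$. Hence, for nonnegative variables $X$ with mean one and variance $\sigma^2\to0$,
\begin{equation}
(X-1)^2/\sigma^2\ \text{uniformly integrable}
\quad\Longrightarrow\quad
\E X\ln X\sim\sigma^2/2 .
\label{eq:weak}
\end{equation}

\begin{lemma}[Asymptotics of $\psi$]
\label{lem:psi}
The function $\psi$ is positive and continuous, and it satisfies \eqref{eq:psi}.
\end{lemma}

\begin{proof}
Positivity is strict Jensen, and continuity follows from the $L^2$-continuity of $Z_t$. As $t\to0$, $t^{-1/4}(Z_t-1)$ converges in $L^2$ to a Gaussian variable with variance
\begin{equation}
\norm{\rho_1}_{L^2}^2=\int_0^1\frac{du}{2\sqrt{\pi u(1-u)}}=\frac{\sqrt\pi}2 .
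\label{eq:rho1}
\end{equation}
Equation~\eqref{eq:weak} gives the first asymptotic formula. The convex functions $p\mapsto t^{-1}\ln\E Z_t^p$ converge to the differentiable limit \eqref{eq:DT}. Their derivatives at $p=1$, which equal $\psi(t)/t$, therefore converge to $1/12$.
\end{proof}

\subsection{Blocks of bounded polymer time}

Put $K_0=20\lambda+3\log_2m$. Large counts are negligible, because
\begin{equation}
\E[4^K;\,K>K_0]\le2^{-K_0}\,\E[K8^K]\le2^{-K_0}\,8\lambda e^{7\lambda}\le8\lambda m^{-3}.
\label{eq:tail}
\end{equation}

\begin{lemma}[Critical and weak blocks]
\label{lem:short}
Let $q\to0$ and $m\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $t\to T\in(0,\infty)$, then $\mathsf I(m)\to\psi(T)$, $\mathsf M_p(m)\to\E Z_T^p$ for $1\le p\le2$, and $\E\xi^2=O(1)$.
\item If $t\to0$, then $\mathsf I(m)\sim g\,w(\lambda)/(2m)$ and $\E\xi^2=O(\mathsf I(m))$.
\end{enumerate}
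\end{lemma}

\begin{proof}
(a) Here $\lambda\to\infty$, so $g^2K^3/m^2\to T$ in probability. Also $K_0=O(m^{2/3})$, so \eqref{eq:chaos} bounds $\tr L_{m,K}^2$ uniformly on $K\le K_0$. On $K>K_0$ we use $\tr L_{m,K}^2\le4^K$ and \eqref{eq:tail}. The claims follow from \eqref{eq:flimit} and \eqref{eq:elem}.

(b) Here $K_0^{3/2}/m\to0$. Let $L=L_{m,r}$. We first show that
\begin{equation}
\norm{L^{(1)}}_2^2=g\sum_{a,i}\Prob(S_a=i)^2\sim\frac{g\nu_r}m
\label{eq:first}
\end{equation}
uniformly for $1\le r\le K_0$. It suffices to treat sequences with $r\to\infty$ and sequences with $r$ fixed. The first case follows from \eqref{eq:Lr}, Lemma~\ref{lem:kernel}, and \eqref{eq:rho1}. In the second, $m\Prob(S_a=\lceil mx\rceil)$ converges uniformly to a beta density. With $j=a-1$, the squared norms of these densities sum to
\[
\sum_{j=0}^{r-1}r^2\binom{r-1}j^2\frac{(2j)!\,(2r-2-2j)!}{(2r-1)!}
=\frac{(r!)^2}{(2r-1)!}\sum_{j=0}^{r-1}\binom{2j}j\binom{2r-2-2j}{r-1-j}
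=\frac{(r!)^24^{r-1}}{(2r-1)!}=\nu_r .
\]
This proves \eqref{eq:first}.

By \eqref{eq:chaos}, $\norm{L-I-L^{(1)}}_2^2=O(r^3/m^2)=o(\nu_r/m)$. The operator $L^{(1)}$ is a sum of $g$ terms, one for each Pauli direction. In its own eigenbasis, each term is a quadratic polynomial in independent signs. Bonami's inequality bounds the $4$-norm of such a polynomial by three times its $2$-norm. Thus $\norm{L^{(1)}}_4\le c\norm{L^{(1)}}_2$. By the Hoffman--Wielandt inequality, the spectral law of $L$ satisfies the hypothesis of \eqref{eq:weak}. Hence, uniformly for $1\le r\le K_0$,
\[
\tr(L\ln L)\sim\frac{g\nu_r}{2m},
\qquad
\tr(L\ln^2L)\le\frac{c\,\nu_r}m .
\]

It remains to average over $K$. We have $\E\nu_K\sim w(\lambda)$. Indeed, both sides are asymptotic to $\lambda$ if $\lambda\to0$ and to $\frac{\sqrt\pi}2\lambda^{3/2}$ if $\lambda\to\infty$. If $\lambda$ has a positive finite limit, Poisson convergence applies, with bounded second moments. Since $w(\lambda)\ge\lambda/c$, the counts $K>K_0$ are negligible by \eqref{eq:tail} and \eqref{eq:elem}.
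\end{proof}

\subsection{The value of a synchronization marker}

\begin{lemma}[Approximate additivity]
\label{lem:marker}
There is an absolute constant $c$ such that, for $q\le1/2$ and $m\ge m_0\ge1/q$,
\begin{equation}
2\,\mathsf I(m)-\mathsf I(2m)\le2\,\mathsf I(m_0)+\frac12\ln\frac m{m_0}+c .
\label{eq:marker}
\end{equation}
\end{lemma}

\begin{proof}
Take $2m$ inputs. Adjoin classical registers for the total number $K$ of survivors and the number $X$ in the first half. Write $H_m$ for entropies in this experiment. Then
\[
H_m(C'D\mid K)=\E(2m+K)\ln2-\mathsf I(2m),
\qquad
H_m(C'D\mid KX)=\E(2m+K)\ln2-2\,\mathsf I(m).
\]
Their difference is the conditional mutual information $I(X:C'D\mid K)$, so
\begin{equation}
2\,\mathsf I(m)-\mathsf I(2m)=H_m(X\mid K)-H_m(X\mid C'DK).
\label{eq:defect}
\end{equation}

Now reveal also the counts $Y_1$ and $Y_2$ of survivors among the first $m-m_0$ and the last $m-m_0$ inputs. Given $K$, $Y_1$, and $Y_2$, the state is a product of two outer parts and a middle part with $2m_0$ inputs. The outer parts are independent of $X$. The variable $X-Y_1$ is the first-half count of the middle part, whose total is $K-Y_1-Y_2$. Strong subadditivity gives
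\[
H_m(X\mid C'DK)\ge H_m(X\mid C'DKY_1Y_2)=H_{m_0}(X\mid C'DK).
\]
By \eqref{eq:defect} at $m_0$ and $\mathsf I(2m_0)\ge0$, the right side is at least $H_{m_0}(X\mid K)-2\,\mathsf I(m_0)$.

For $q\le1/2$ and $mq\ge1$, the entropy of $\Bin(m,q)$ is $\frac12\ln(mq)+O(1)$. The upper bound follows from its variance and the lower bound from its largest point mass. Therefore
\[
H_m(X\mid K)=2H(\Bin(m,q))-H(\Bin(2m,q))=\tfrac12\ln(mq)+O(1),
\]
and likewise for $m_0$. Substitution in \eqref{eq:defect} proves \eqref{eq:marker}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $m_0=\lceil1/(g^2q^3)\rceil$. By Lemma~\ref{lem:short}(a), $\mathsf I(m_0)$ stays bounded as $q\to0$. Apply \eqref{eq:marker} to $2^jm$, divide by $2^{j+1}$, and sum over $j\ge0$. The left side telescopes. For small $q$ and all $m\ge m_0$, we obtain
\[
\mathsf I(m)-\frac12\ln\frac m{m_0}-c\le mR_g(q)\le\mathsf I(m).
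\]
Choose $m=\lceil T/(g^2q^3)\rceil$ with $T\ge1$ fixed. Lemma~\ref{lem:short}(a) gives
\[
\frac{\psi(T)-\frac12\ln T-c}T
\le\liminf_{q\to0}\frac{R_g(q)}{g^2q^3}
\le\limsup_{q\to0}\frac{R_g(q)}{g^2q^3}
\le\frac{\psi(T)}T .
\]
Both ends tend to $1/12$ as $T\to\infty$.
\end{proof}

\subsection{Concentration for large polymer times}

\begin{proposition}[Law of large numbers]
\label{prop:lln}
If $q\to0$ and $t=g^2q^3m\to\infty$, then $\E|\xi/t-1/12|\to0$.
\end{proposition}

\begin{proof}
Fix $T>0$ and split the input into $\lfloor t/T\rfloor$ pieces whose lengths differ by at most one. The polymer time of each piece tends to $T$. For $s\in(0,1)$, Eq.~\eqref{eq:subadd} and Lemma~\ref{lem:short}(a) give
\[
\limsup\frac1t\ln\E e^{s\xi}\le\frac1T\ln\E Z_T^{1+s}.
\]
Letting $T\to\infty$ and using \eqref{eq:DT},
\[
\limsup\frac1t\ln\E e^{s\xi}\le\frac{2s+3s^2+s^3}{24}\le\frac s{12}+\frac{s^2}6 .
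\]
Since $y_+\le e^y$,
\[
\E\Big(\frac\xi t-\frac1{12}-s\Big)_+
\le\frac1{st}\,\E e^{s(\xi-t/12-st)}\longrightarrow0 .
\]
As $s$ is arbitrary, $\E(\xi/t-1/12)_+\to0$. On the other hand, $\E\xi\ge mR_g(q)$, so Theorem~\ref{thm:rate} gives $\liminf\E\xi/t\ge1/12$. The identity $|y|=2y_+-y$ completes the proof.
\end{proof}

\subsection{Recovery thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Set $g=3$ and $m=n/B$. First let all $n$ qubits survive independently with probability $q\to0$, and reveal the block counts. The optimal fidelity is
\[
\overline F(U;q)=\E\,\Fopt(U;K_{\rm tot},B),
\qquad K_{\rm tot}\sim\Bin(n,q).
\]
Measuring the logarithm of $\bigotimes_bL_{m,K_b}$ in its branch gives $\Xi=\xi_1+\dots+\xi_B$, a sum of independent copies of $\xi$. Averaging Lemma~\ref{lem:oneshot} over the branches yields
\begin{equation}
\sup_U\overline F(U;q)\le\Prob(\Xi>\ln z)+\frac zN,
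\qquad
1-\E_U\overline F(U;q)\le2\,\Prob(\Xi\le\ln z)+\frac{4N}z .
\label{eq:averaged}
\end{equation}

We claim that
\begin{equation}
\mathcal I(n,qn,B)\to\infty
\quad\Longrightarrow\quad
\Xi/\mathcal I(n,qn,B)\to1\ \text{in }L^1 .
\label{eq:claim}
\end{equation}
Note that $\mathcal I(n,qn,B)=B\psi(t)\chi(\lambda)$, with $t=9\lambda^3/m^2$. By passing to subsequences, we may assume that $t$ has a limit in $[0,\infty]$. If the limit is nonzero, then $\lambda\to\infty$ and $\chi(\lambda)\to1$.

If $t\to\infty$, the claim follows from Proposition~\ref{prop:lln}, Eq.~\eqref{eq:psi}, and the triangle inequality. Otherwise Lemma~\ref{lem:short} gives $\E\xi\sim\psi(t)\chi(\lambda)$. For $t\to0$ this uses
\begin{equation}
\psi(t)\chi(\lambda)\sim\frac{3\sqrt\pi\,\lambda^{3/2}}{4m}\,\chi(\lambda)=\frac{3w(\lambda)}{2m}.
\label{eq:smallt}
\end{equation}
The same lemma gives $\operatorname{Var}\Xi=O(\E\Xi)$, which proves \eqref{eq:claim}.

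We now return to fixed $\ell$. Taking $q=\ell/n$ in \eqref{eq:claim} and using $\E\Xi\le\ell\ln4$ shows that $\ell\to\infty$. For fixed $\eta\in(0,1)$, put $q_\pm=(1\pm\eta)\ell/n$. Binomial concentration and monotonicity in $\ell$ give, uniformly in $U$,
\[
\overline F(U;q_-)-o(1)\le\Fopt(U;\ell,B)\le\overline F(U;q_+)+o(1).
\]
The functions $\psi$ and $\chi$ are positive, continuous, and asymptotic to constant multiples of powers at zero and at infinity. Hence $\mathcal I(n,(1\pm\eta)\ell,B)/\mathcal I(n,\ell,B)\to1$ as $\eta\to0$, uniformly in $n$, $\ell$, and $B$.

Recall that $\ln N=2k\ln2\to\infty$. If $\kappa<1$, choose $\eta$ and $\gamma>0$ so small that $\Xi\le(1-\gamma)\ln N$ with probability tending to one at $q_+$. The first bound in \eqref{eq:averaged}, with $z=N^{1-\gamma}$, proves (i). If $\kappa>1$, choose them so that $\Xi>(1+\gamma)\ln N$ with probability tending to one at $q_-$. The second bound, with $z=N^{1+\gamma}$, and Markov's inequality prove (ii).
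\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase} and Theorem~\ref{thm:sharp}]
Let $\ell$ be $1\pm\eta$ times the relevant expression in \eqref{eq:phase}, rounded to an integer. In each regime $\ell\to\infty$, $\ell=o(n)$, and $n/B\to\infty$. Put $t=9\ell^3/(Bn^2)$ and $\lambda=\ell/B$. Equations \eqref{eq:psi} and \eqref{eq:smallt} give
\[
\begin{array}{lll}
B\ll k: & t\asymp k/B\to\infty,\ \lambda\to\infty, & \mathcal I\sim\frac34\,\ell^3/n^2;\\[1mm]
k\ll B\ll\sqrt{kn}: & t\asymp(k/B)^2\to0,\ \lambda\to\infty,\quad & \mathcal I\sim\frac{3\sqrt\pi}4\sqrt B\,\ell^{3/2}/n;\\[1mm]
\sqrt{kn}\ll B\ll n:\quad & t\to0,\ \lambda\to0, & \mathcal I\sim\frac32\,B\ell/n .
\end{array}
\]
Thus $\kappa$ equals $(1\pm\eta)^3$, $(1\pm\eta)^{3/2}$, or $1\pm\eta$, respectively. Theorem~\ref{thm:block} and monotonicity in $\ell$ prove the corollary. The case $B=1$ gives Theorem~\ref{thm:sharp}.
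\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
Apply Theorem~\ref{thm:window} at values of $t$ just below and just above $f_k^{-1}(1-\varepsilon)$. Monotonicity in $\ell$ gives \eqref{eq:length}.

For the uniform statement, every sequence of pairs $(n,k)$ with $n\to\infty$ has a subsequence of one of three kinds. If $k$ is constant, use \eqref{eq:length}. If $k\to\infty$ and $k/n\to0$, use Theorem~\ref{thm:sharp}. If $k/n$ is bounded below, then \eqref{eq:conv} with $z=4^\ell$ gives $\Fopt\le4^{\ell-k}$, so $k\le\ell_{\rec}\le n$. In each case $\ell_{\rec}/(kn^2)^{1/3}$ stays bounded away from zero and infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HP} P. Hayden and J. Preskill, Black holes as mirrors: quantum information in random subsystems, JHEP \textbf{09} (2007) 120.

\bibitem{Dupuis} F. Dupuis, M. Berta, J. Wullschleger, and R. Renner, One-shot decoupling, Commun. Math. Phys. \textbf{328}, 251 (2014).

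\bibitem{YK} B. Yoshida and A. Kitaev, Efficient decoding for the Hayden--Preskill protocol, arXiv:1710.03363.

\bibitem{Yoshida} B. Yoshida, Recovery algorithms for Clifford Hayden--Preskill problem, arXiv:2106.15628.

\bibitem{AMS} J. V. R. Alencar, A. R. P. Moreira, and J. B. R. Silva, Microscopic side information controls ordered Hayden--Preskill recovery, arXiv:2607.15537.

\bibitem{JP} R. Jeong and F. Pernice, The random subsequence model and uniform codes for the deletion channel, arXiv:2604.07234.

\bibitem{Sun} B. Sun, Cubic information rates for i.i.d. inputs at high deletion probabilities, arXiv:2612.17815.

\bibitem{AKQ} T. Alberts, K. Khanin, and J. Quastel, The intermediate disorder regime for directed polymers in dimension $1+1$, Ann. Probab. \textbf{42}, 1212 (2014).

\bibitem{ACQ} G. Amir, I. Corwin, and J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions, Commun. Pure Appl. Math. \textbf{64}, 466 (2011).

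\bibitem{DT} S. Das and L.-C. Tsai, Fractional moments of the stochastic heat equation, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{57}, 778 (2021), arXiv:1910.09271.

\bibitem{BSST} C. H. Bennett, P. W. Shor, J. A. Smolin, and A. V. Thapliyal, Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem, IEEE Trans. Inf. Theory \textbf{48}, 2637 (2002).

\bibitem{KRS} R. K\"onig, R. Renner, and C. Schaffner, The operational meaning of min- and max-entropy, IEEE Trans. Inf. Theory \textbf{55}, 4337 (2009).

\bibitem{HN} M. Hayashi and H. Nagaoka, General formulas for capacity of classical-quantum channels, IEEE Trans. Inf. Theory \textbf{49}, 1753 (2003).

\bibitem{Voiculescu} D. Voiculescu, Limit laws for random matrices and free products, Invent. Math. \textbf{104}, 201 (1991).

\bibitem{CSZ} F. Caravenna, R. Sun, and N. Zygouras, Polynomial chaos and scaling limits of disordered systems, J. Eur. Math. Soc. \textbf{19}, 1 (2017).

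\bibitem{Lacoin} H. Lacoin, New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$, Commun. Math. Phys. \textbf{294}, 471 (2010).

\bibitem{Nakashima} M. Nakashima, Free energy of directed polymers in random environment in $1+1$-dimension at high temperature, arXiv:1611.04720.

\bibitem{JS} S. Janson and W. Szpankowski, Hidden words statistics for large patterns, arXiv:2003.09584.

\bibitem{FD} D. Fertonani and T. M. Duman, Novel bounds on the capacity of the binary deletion channel, IEEE Trans. Inf. Theory \textbf{56}, 2753 (2010).

\bibitem{KM} Y. Kanoria and A. Montanari, Optimal coding for the binary deletion channel with small deletion probability, IEEE Trans. Inf. Theory \textbf{59}, 6192 (2013).

\bibitem{CS} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, Commun. Math. Phys. \textbf{264}, 773 (2006).

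\bibitem{Bogachev} V. I. Bogachev, \emph{Gaussian Measures} (American Mathematical Society, Providence, 1998).

\end{thebibliography}

\end{document}
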